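\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\og}{\overline{\gamma}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\begin{center}
\Large\textsc{On Nehari inequalities and solitary waves for Schr\"odinger
systems with mixed couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider the system
\[
-\Delta u_i+V_i(x)u_i=\sum_{j=1}^d\beta_{ij}(x)u_j^2u_i
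\quad\text{in }\Omega,\qquad u_i=0\quad\text{on }\partial\Omega,
\]
with the components divided into $m$ groups. Soave proved that, if different
groups compete or cooperate weakly, then the energy has a minimizer on a
Nehari-type set, and that this minimizer is a solution in which no group
vanishes. We give a short proof of this theorem. The $m$ Nehari identities are
replaced by inequalities, so that the direct method applies. All the
Kuhn--Tucker multipliers of the relaxed problem turn out to be equal to $1$,
which shows both that the identities hold and that the minimizer solves the
system. No sign condition inside the groups is needed. We then recover Soave's
results on phase separation and on positive solutions under strong competition.
\end{abstract}

\section{Introduction and main results}

Solitary waves of coupled Gross--Pitaevskii equations, which describe mixtures
of Bose--Einstein condensates and beams in Kerr media, are governed by the
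elliptic system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i+V_i(x)u_i=\sum_{j=1}^d\beta_{ij}(x)u_j^2u_i&\text{in }\Omega,\\
u_i=0&\text{on }\partial\Omega,
\end{cases}\qquad i=1,\dots,d.
\end{equation}
Two components cooperate where $\beta_{ij}>0$ and compete where $\beta_{ij}<0$.
Minimizing the energy on the usual Nehari manifold may yield a solution with a
single nonzero component. To prevent this one imposes several Nehari identities
at once, as in \cite{LW,Si}. The resulting set is not weakly closed in general,
and when the couplings have both signs it is not clear that a weak limit can be
rescaled back onto it.

Soave \cite[Theorem 1.3]{So} overcame this difficulty by dividing the components
into groups and imposing one identity for each group. His proof takes eight
lemmas. The hardest ones concern the rescaling of the weak limit: the scaling
factors must be bounded from above and from below, and the rescaled function
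must have a diagonally dominant interaction matrix. A separate proposition shows
that the constraint is natural.

The simplest proof known to us is that of Soave and Tavares
\cite[Theorem 1.2]{ST}, written for constant coefficients. They avoid the
rescaling by applying Ekeland's principle to the constrained functional. This
requires the manifold structure of the constraint, the convergence of a
constrained Palais--Smale sequence, and again the natural constraint property.
Their smallness threshold does not depend on the couplings inside the groups,
and their minimum is taken over the whole Nehari-type set. See \cite{TY} for the
critical case. When different groups only compete, Clapp and Pistoia \cite{CP}
give another proof, based on the reduction to a product of spheres from
\cite{CS} and on Ekeland's principle.

Our proof uses no rescaling of weak limits, no manifold structure, no
Palais--Smale sequences and no separate natural constraint argument. We minimize
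the norm subject to the Nehari \emph{inequalities}, and read the whole conclusion
off the multiplier rule for this problem.

Several ingredients come from earlier work. The set defined by the inequalities
is introduced in \cite[Section 2]{ST}, where it serves to contain weak limits.
For a single group, where one scalar rescaling suffices, the equivalence of the
relaxed and the original problem is in \cite[Lemma 5.2]{ST}; see also
\cite[Section 2]{TY}. The a priori estimates of Lemma \ref{lem:min} below are
those of \cite{So,ST}. Relaxing constraints to inequalities and exploiting the
sign of the multipliers is an idea used for prescribed $L^2$ norms in
\cite{BM,MS}. What we add is the observation that, for $m$ Nehari inequalities
with mixed couplings, the multipliers can be computed exactly.

\paragraph{Notation.}
We treat two settings together. In the first, $\Omega\subset\R^N$ is a bounded
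regular domain, $N\le3$, $H=H_0^1(\Omega)$, and $\lambda_*$ is the first
Dirichlet eigenvalue of $-\Delta$. In the second, $\Omega$ is $\R^N$ or the
exterior of a ball centred at $0$, $N=2,3$, all coefficients are radial, $H$
consists of the radial functions in $H_0^1(\Omega)$, and $\lambda_*=0$. In both
settings $H$ embeds compactly in $L^4(\Omega)$ (see \cite{St} for the second).
Our standing assumption is
\begin{equation}\tag{h0}\label{h0}
V_i,\beta_{ij}\in L^\infty(\Omega),\qquad \beta_{ij}=\beta_{ji},\qquad
\essinf V_i>-\lambda_*,\qquad \essinf\beta_{ii}>0 .
\end{equation}
\begin{itemize}
\item $|\cdot|_p$ is the norm of $L^p(\Omega)$. The equivalent norms
$\|v\|_i^2=\|v\|_{V_i}^2:=\int_\Omega(|\nabla v|^2+V_iv^2)$ on $H$ make
$\HH:=H^d$ a Hilbert space, with $\|\mf u\|^2:=\sum_i\|u_i\|_i^2$.

\item The groups $I_1,\dots,I_m$ are nonempty and form a partition of
$\{1,\dots,d\}$. We write $\mf u_h:=(u_i)_{i\in I_h}$, and $\cK_2$ is the set of
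pairs $(i,j)$ whose entries lie in different groups.

\item For $h,k=1,\dots,m$ we put
\[
A_h(\mf u):=\sum_{i\in I_h}\|u_i\|_i^2,\qquad
L_h(\mf u):=\sum_{i\in I_h}|u_i|_4^2,\qquad
M_{hk}(\mf u):=\sum_{i\in I_h,\,j\in I_k}\int_\Omega\beta_{ij}u_i^2u_j^2 .
\]
The matrix $\mf M=(M_{hk})$ is symmetric. We omit the argument $\mf u$ when it
is clear.

\item The energy and the Nehari functionals are
\[
J:=\frac12\sum_hA_h-\frac14\sum_{h,k}M_{hk},\qquad
G_h(\mf u):=\sum_{i\in I_h}\partial_iJ(\mf u)u_i=A_h-\sum_kM_{hk}.
\]
Critical points of $J$ in $\HH$ are weak solutions of \eqref{sys}. In the radial
setting this is the principle of symmetric criticality \cite{Pa}.

\item As in \cite{So}, we define
\begin{align*}
\cN&:=\{\mf u\in\HH:\ \mf u_h\ne\mf 0\text{ and }G_h(\mf u)=0
      \text{ for every }h\},\qquad c:=\inf_\cN J,\\
\cE&:=\Big\{\mf u\in\HH:\ |M_{hh}(\mf u)|>\sum_{k\ne h}|M_{hk}(\mf u)|
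      \text{ for every }h\Big\}.
\end{align*}
Note that $4J(\mf u)=\|\mf u\|^2$ on $\cN$. On $\cE$ the matrix $\mf M$ is
strictly diagonally dominant, hence invertible.

\item We fix indices $i_h\in I_h$ and nonzero functions
$\phi_1,\dots,\phi_m\in H$ with disjoint supports, and set
\[
S:=\min_i\inf_{v\in H\setminus\{0\}}\frac{\|v\|_i^2}{|v|_4^2},\qquad
\og:=\sum_h\frac{\|\phi_h\|_{i_h}^4}{\int_\Omega\beta_{i_hi_h}\phi_h^4},\qquad
\bar K:=\frac{S^2}{2\og},\qquad
\Lambda:=\max_h\max_{i,j\in I_h}|\beta_{ij}^+|_\infty .
\]
These constants are positive. The first three depend on the coefficients only
through the $V_i$ and the $\beta_{ii}$.
\end{itemize}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \eqref{h0} and
\begin{equation}\tag{h1}\label{h1}
|\beta_{ij}^+|_\infty\le\bar K\qquad\text{for every }(i,j)\in\cK_2 .
\end{equation}
Then $c$ is attained by a function with nonnegative components. Every minimizer
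$\mf u$ lies in $\cE$, and therefore also minimizes $J$ on $\cN\cap\cE$. It
solves \eqref{sys}, has a nonzero component in each group, and satisfies
\begin{equation}\label{est}
\|\mf u\|^2\le\og,\qquad
\min_h\sum_{i\in I_h}|u_i|_4^2\ge\frac{S}{2\Lambda},\qquad
\sum_{i,j}\int_\Omega\beta_{ij}^-u_i^2u_j^2\le
\max\{\Lambda,\bar K\}\frac{\og^2}{S^2}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:main}
1) This contains Theorem 1.3 and Proposition 1.5 of \cite{So}, together with the
improvements made in \cite[Theorem 1.2]{ST}. Both papers assume
$\beta_{ij}\ge0$ inside the groups, which we do not need.

2) By elliptic regularity and the strong maximum principle, each component of a
nonnegative solution is either zero or positive in $\Omega$. Moreover, every
positive solution in $\HH$ belongs to $\cN$. Hence a nonnegative minimizer with
no zero component is a \emph{least energy positive solution}, that is, it has
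least energy among the positive solutions in $\HH$. This is always the case when
$m=d$.
\end{remark}

The other two main results of \cite{So} concern strong competition between the
groups, and follow quickly from Theorem \ref{thm:main}. Fix limit coefficients
$V_i^\infty,\beta_{ij}^\infty$ which satisfy \eqref{h0}, with
$\beta_{ij}^\infty=0$ for $(i,j)\in\cK_2$. For $\delta,b>0$, we say that
coefficients $V_i,\beta_{ij}$ are \emph{$(\delta,b)$-close to the limit} if they
satisfy \eqref{h0} and
\[
|V_i-V_i^\infty|_\infty<\delta,\qquad
|\beta_{ij}-\beta_{ij}^\infty|_\infty<\delta\ \text{ for }(i,j)\notin\cK_2,\qquad
\beta_{ij}\le-b\ \text{ a.e. for }(i,j)\in\cK_2 .
\]
Such coefficients satisfy \eqref{h1}. An index $n$ or $\infty$ on $J$, $\cN$,
$A_h$, \dots\ indicates the coefficients in use. We call $\mf u$
\emph{segregated} if $u_iu_j=0$ a.e.\ for all $(i,j)\in\cK_2$. The limit level is
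defined by
\[
c_\infty:=\inf\{J_\infty(\mf u):\ \mf u\in\cN_\infty\text{ is segregated}\}.
\]

\begin{theorem}\label{thm:sep}
Let $V_i^n,\beta_{ij}^n$ be $(\delta_n,b_n)$-close to the limit, where
$\delta_n\to0$ and $b_n\to\infty$, and let $\mf u^n$ attain $c_n$. Along a
subsequence, $\mf u^n$ converges strongly in $\HH$ to a minimizer
$\mf u^\infty$ for $c_\infty$, and
\[
\int_\Omega|\beta_{ij}^n|(u_i^nu_j^n)^2\to0\qquad\text{for every }(i,j)\in\cK_2 .
\]
The bounds \eqref{est} are uniform in $n$, and hold for $\mf u^\infty$ with the
limit coefficients.
\end{theorem}

\begin{theorem}\label{thm:pos}
Suppose that for every $h$ and all distinct $i,j\in I_h$ there is $C_{ij}>0$
such that $\|v\|_{V_i^\infty}^2\le C_{ij}\|v\|_{V_j^\infty}^2$ on $H$ and, a.e.\
in $\Omega$,
\begin{equation}\tag{h2}\label{h2}
\beta_{ij}^\infty>C_{ij}\beta_{jj}^\infty,\qquad
\beta_{ik}^\infty\ge C_{ij}\beta_{jk}^\infty
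\quad\text{for every }k\in I_h\setminus\{i,j\}.
\end{equation}
Then there are $\delta,b>0$ such that, for all coefficients $(\delta,b)$-close
to the limit,
\begin{equation}\label{strict}
c<\inf\{J(\mf u):\ \mf u\in\cN,\ u_i\equiv0\text{ for some }i\}.
\end{equation}
In particular, \eqref{sys} has a least energy positive solution.
\end{theorem}

\begin{remark}
1) Theorem \ref{thm:sep} is \cite[Theorem 1.8]{So}.

2) In Theorem \ref{thm:pos}, take $\beta_{ii}^\infty=\beta_{ii}$,
$V_i^\infty=\tilde V_h$ for $i\in I_h$, and
$\beta_{ij}^\infty=\tilde\beta_h>\max_{k\in I_h}|\beta_{kk}|_\infty$ for
distinct $i,j\in I_h$. Then \eqref{h2} holds with $C_{ij}=1$, and we obtain
\cite[Theorem 1.6]{So}.

3) If no group has more than two elements, the second condition in \eqref{h2} is
void. This gives \cite[Theorem 1.7]{So}, with its hypothesis read as in the proof
given there: $C_{ij}$ compares the squared norms and multiplies $\beta_{jj}$.
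\end{remark}

\paragraph{Structure of the paper.}
Section \ref{sec:main} contains the entire proof of Theorem \ref{thm:main}.
Theorems \ref{thm:sep} and \ref{thm:pos} are proved in Sections \ref{sec:sep}
and \ref{sec:pos}, and Section \ref{sec:further} collects two comments.

\section{Existence of minimizers under weak cooperation between the groups}
\label{sec:main}

Throughout this section \eqref{h0} and \eqref{h1} are in force. We study the
relaxed problem
\begin{equation}\label{relaxed}
\text{minimize }F(\mf u):=\|\mf u\|^2\quad\text{on}\quad
\tN:=\{\mf u\in\HH:\ \mf u_h\ne\mf 0\text{ and }G_h(\mf u)\le0
\text{ for every }h\}.
\end{equation}
By H\"older's inequality and the definitions of $S$, $\Lambda$ and $\bar K$,
every $\mf u\in\HH$ satisfies
\begin{equation}\label{holder}
SL_h\le A_h,\qquad M_{hh}\le\Lambda L_h^2,\qquad
M_{hk}\le\bar KL_hL_k\le\frac{A_hA_k}{2\og}\quad\text{for }h\ne k .
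\end{equation}

\begin{lemma}\label{lem:min}
Problem \eqref{relaxed} has a nonnegative minimizer. Every minimizer lies in
$\cE$ and satisfies the first two bounds in \eqref{est}.
\end{lemma}

\begin{proof}
Let $X:=\{\mf u\in\tN:\|\mf u\|^2\le\og\}$. This set is not empty: the vector
with components
$u_{i_h}=\|\phi_h\|_{i_h}(\int_\Omega\beta_{i_hi_h}\phi_h^4)^{-1/2}\phi_h$, and
zero otherwise, lies in $\cN$ and has squared norm $\og$. So it suffices to
minimize over $X$, and every minimizer belongs to $X$.

Let $\mf u\in X$. Since $\sum_{k\ne h}A_k<\og$, by \eqref{holder} we have
$P_h:=\sum_{k\ne h}M_{hk}^+<A_h/2$. Using $|t|=2t^+-t$ and $G_h\le0$, we find
\[
M_{hh}-\sum_{k\ne h}|M_{hk}|=\sum_kM_{hk}-2P_h\ge A_h-2P_h>0,
\]
so $\mf u\in\cE$. Also $\Lambda L_h^2\ge M_{hh}\ge A_h-P_h\ge SL_h/2$, so
$L_h\ge S/(2\Lambda)$.

By the compact embedding, $L_h$ and $M_{hk}$ are weakly sequentially continuous.
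Hence $G_h$ is weakly sequentially lower semicontinuous, and the bound on $L_h$
keeps each group nonzero in a weak limit. Thus the bounded set $X$ is weakly
sequentially closed, and $F$ attains its minimum on it. Replacing each $u_i$ by
$|u_i|$ changes neither $A_h$ nor $M_{hk}$.
\end{proof}

The next lemma is the classical multiplier rule for inequality constraints
\cite{Jo,KT}. We include its short proof.

\begin{lemma}\label{lem:kkt}
If $\mf u$ is a minimizer for \eqref{relaxed}, there are
$\mu_1,\dots,\mu_m\ge0$ such that
\begin{equation}\label{kkt}
\nabla F(\mf u)+\sum_h\mu_h\nabla G_h(\mf u)=0,\qquad
\mu_hG_h(\mf u)=0\quad\text{for every }h .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z:=\{h:G_h(\mf u)=0\}$, and let $\mf p$ be the point of least norm in the
convex hull of $\nabla F(\mf u)$ and the $\nabla G_h(\mf u)$, $h\in Z$. Each of
these gradients has scalar product at least $\|\mf p\|^2$ with $\mf p$. If
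$\mf p\ne\mf 0$, then for small $\varepsilon>0$ the point
$\mf u-\varepsilon\mf p$ lies in $\tN$ and has a smaller value of $F$. Hence
$\mf p=\mf 0$, that is, some convex combination of the gradients vanishes. The
coefficient of $\nabla F(\mf u)$ in it is positive, because
$\langle\nabla G_h(\mf u),\mf u\rangle=-2A_h<0$ for every $h\in Z$. Divide by
this coefficient, and put $\mu_h=0$ for $h\notin Z$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
Let $\mf u$ be a minimizer for \eqref{relaxed}, with multipliers $\mu_h$.
Multiply the group $\mf u_k$ by $\sqrt s$ and differentiate at $s=1$. The
derivative of $F$ is $A_k$, and that of $G_h$ is $\delta_{hk}G_k-M_{hk}$. Since
$\mu_kG_k=0$, equation \eqref{kkt} gives
\begin{equation}\label{linear}
\sum_hM_{hk}\mu_h=A_k\qquad\text{for every }k .
\end{equation}
From $\mu_hG_h=0$ and \eqref{linear} we get
\[
\sum_h\mu_hA_h=\sum_{h,k}\mu_hM_{hk}=\sum_kA_k\le\og .
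\]
If $\mu_k=0$ for some $k$, then \eqref{linear} and \eqref{holder} yield
\[
A_k=\sum_{h\ne k}M_{hk}\mu_h\le\frac{A_k}{2\og}\sum_h\mu_hA_h\le\frac{A_k}2,
\]
which is impossible. So every $\mu_k$ is positive, every $G_k(\mf u)$ vanishes,
and $\mf u\in\cN$. This says that $(1,\dots,1)$ also solves the linear system
\eqref{linear}. As $\mf u\in\cE$, the matrix $\mf M$ is invertible, and therefore
\[
\mu_1=\dots=\mu_m=1 .
\]
But $F+\sum_hG_h=4J$ identically, so \eqref{kkt} reads $\nabla J(\mf u)=0$.

We have shown that every minimizer for \eqref{relaxed} lies in $\cN$ and solves
\eqref{sys}. Since $\cN\subset\tN$ and $F=4J$ on $\cN$, these minimizers are
exactly the minimizers of $J$ on $\cN$. In view of Lemma \ref{lem:min}, only the
last bound in \eqref{est} remains. It follows from
$\sum_{h,k}M_{hk}=\|\mf u\|^2>0$:
\[
\sum_{i,j}\int_\Omega\beta_{ij}^-u_i^2u_j^2
\le\sum_{i,j}\int_\Omega\beta_{ij}^+u_i^2u_j^2
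\le\max\{\Lambda,\bar K\}\Big(\sum_hL_h\Big)^2
\le\max\{\Lambda,\bar K\}\frac{\og^2}{S^2}.\qedhere
\]
\end{proof}

\section{Phase separation of the minimizers}\label{sec:sep}

The argument of this section is a condensed form of the comparison of levels in
\cite[Section 3]{So}. Let $\cD$ be the nonempty set of segregated
$\mf u\in\HH$ with $M_{hh}^\infty(\mf u)>0$ for every $h$, and put
\[
Q(\mf u):=\sum_h\frac{A_h^\infty(\mf u)^2}{M_{hh}^\infty(\mf u)}
\qquad\text{for }\mf u\in\cD .
\]
Multiplying each group $\mf u_h$ by $(A_h^\infty/M_{hh}^\infty)^{1/2}$ turns
$\mf u\in\cD$ into a segregated element of $\cN_\infty$ with energy
$Q(\mf u)/4$. Every segregated element of $\cN_\infty$ lies in $\cD$ and is left
fixed by this operation. Hence
\begin{equation}\label{quotient}
4c_\infty=\inf_\cD Q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
For a fixed $\mf u\in\cD$ and large $n$, the same operation with the $n$-th
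coefficients gives
$4c_n\le\sum_hA_h^n(\mf u)^2/M_{hh}^n(\mf u)\to Q(\mf u)$. Thus
$\limsup c_n\le c_\infty$.

We have $\|v\|_{V_i^n}=(1+o(1))\|v\|_{V_i^\infty}$ uniformly in $v\in H$, so the
constants in \eqref{est} converge to those of the limit coefficients. Along a
subsequence, $\mf u^n\to\mf u^\infty$ weakly in $\HH$ and strongly in $L^4$, and
$\mf u^\infty$ inherits \eqref{est}. In particular, no group of $\mf u^\infty$
vanishes. The Nehari identities read
\begin{equation}\label{nehari-n}
A_h^n(\mf u^n)+\sum_{i\in I_h,\,j\notin I_h}\int_\Omega|\beta_{ij}^n|(u_i^nu_j^n)^2
=M_{hh}^n(\mf u^n)\longrightarrow M_{hh}^\infty(\mf u^\infty).
\end{equation}
Since $b_n\to\infty$, it follows that $\mf u^\infty$ is segregated. It also
follows that $0<A_h^\infty(\mf u^\infty)\le M_{hh}^\infty(\mf u^\infty)$. So
$\mf u^\infty\in\cD$, and
\[
4c_\infty\le Q(\mf u^\infty)\le\sum_hA_h^\infty(\mf u^\infty)
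\le\liminf_{n}4c_n\le\limsup_n4c_n\le4c_\infty .
\]
Equality holds throughout. In the second inequality it forces
$A_h^\infty(\mf u^\infty)=M_{hh}^\infty(\mf u^\infty)$ for every $h$, so
$\mf u^\infty\in\cN_\infty$ and $\mf u^\infty$ attains $c_\infty$. In the next two
it gives convergence of the norms, hence strong convergence. The integrals in
\eqref{nehari-n} then tend to $0$.
\end{proof}

\section{Positive solutions under strong competition between the groups}
\label{sec:pos}

As in \cite[Section 4]{So}, we fill a vanishing component with a multiple of
another component of its group. We do so in the limit quotient $Q$, which avoids
the constrained second differential of $J$.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Suppose that, for every $n$, \eqref{strict} fails for some coefficients which are
$(1/n,n)$-close to the limit. Along a subsequence there is a fixed index $i$, say
$i\in I_h$, such that
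\[
c_n=\inf\{J_n(\mf u):\ \mf u\in\cN_n,\ u_i\equiv0\}.
\]
In particular $I_h\ne\{i\}$. This infimum is attained at some $\mf u^n$, by
Theorem \ref{thm:main} applied to the system without the $i$-th component. By
Theorem \ref{thm:sep} and \eqref{quotient}, a subsequence of $(\mf u^n)$
converges to a minimizer $\mf u$ of $Q$ on $\cD$ with $u_i\equiv0$.

Choose $j\in I_h$ with $u_j\not\equiv0$. For small $s\ge0$, let $\mf u(s)$ be
obtained from $\mf u$ by replacing $u_i$ with $\sqrt s\,u_j$ and $u_j$ with
$\sqrt{1-C_{ij}s}\,u_j$. Then $\mf u(s)$ is segregated, the other groups are
unchanged, and
\[
A_h^\infty(\mf u(s))=A_h^\infty(\mf u)
+s\big(\|u_j\|_{V_i^\infty}^2-C_{ij}\|u_j\|_{V_j^\infty}^2\big)
\le A_h^\infty(\mf u).
\]
On the other hand, by \eqref{h2},
\[
\frac{d}{ds}\Big|_{s=0}M_{hh}^\infty(\mf u(s))
=2\sum_{k\in I_h\setminus\{i\}}\int_\Omega
(\beta_{ik}^\infty-C_{ij}\beta_{jk}^\infty)\,u_j^2u_k^2>0,
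\]
because all the terms are nonnegative and the one with $k=j$ is positive. Thus
$\mf u(s)\in\cD$ and $Q(\mf u(s))<Q(\mf u)$ for small $s>0$, a contradiction.
This proves \eqref{strict}. The last assertion follows from Theorem
\ref{thm:main} and Remark \ref{rem:main}.
\end{proof}

\section{Further comments}\label{sec:further}

\paragraph{The role of the multipliers.}
If $G_h(\mf u)<0$, one is tempted to lower the norm by shrinking $\mf u_h$. This
works when the groups only compete. If $M_{hk}>0$ for some $k\ne h$, however,
shrinking $\mf u_h$ increases $G_k$ and may violate the $k$-th constraint.
Equation \eqref{linear} accounts for all the constraints at once.

\paragraph{Monotonicity of the level.}
Section \ref{sec:main} shows that $4c=\min_{\tN}\|\cdot\|^2$. The set $\tN$ grows
when the $\beta_{ij}$ increase or the $V_i$ decrease, and the norm does not
increase. Hence, among coefficients satisfying \eqref{h0} and \eqref{h1}, the
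level $c$ is nonincreasing in each $\beta_{ij}$ and nondecreasing in each $V_i$.

\end{document}
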